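\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Existence and failure of a sharp self-trapping transition for a nonlinear impurity within a linear lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an excitation placed on a power-law or saturable impurity of strength $\chi$ in the linear lattice $\mathbb{Z}^N$, and ask whether a single critical value $\chi_c$ separates decay from self-trapping. For a fixed nonlinearity and all large $N$, we prove that it does. The transition is discontinuous, with $\chi_c=2N+2\sigma-1+O(N^{-1/2})$ for the power law of exponent $\sigma$, and $\chi_c=4N+O(N^{-1/2})$ in the saturable case. For any fixed $N\geq1$ and all large $\sigma$, we prove that it does not: near $\chi\approx3.134\sqrt{2N\sigma}$, windows of decay alternate with trapped values, and their number tends to infinity with $\sigma$. We also give explicit conditions for decay and for trapping. In the $3$D-lattice with cubic nonlinearity, they enlarge the known range of decay more than twelvefold.
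\end{abstract}

\maketitle

\section{Introduction}

A linear lattice with one nonlinear site is among the simplest systems in which nonlinearity competes with dispersion. It models an electron coupled to a fast local vibration, and also an optical array with one nonlinear waveguide. Its stationary states can be found by Green's function methods \cite{TMH}, and Kopylova \cite{Kop} proved, under spectral conditions, their asymptotic stability in the chain. The fate of an excitation that starts entirely on the impurity is a harder matter. Computations on many lattices \cite{DKR,CMT,BM,YMKK} show that it disperses when the nonlinearity is weak, and remains partly trapped when it is strong. These works describe the change by one critical value.

With the hopping constant scaled to one, the model is
\begin{equation}\label{dnls}
\ii\dot C_j=\sum_{|l-j|=1}C_l-\chi\,\delta_{j,0}\,g(|C_0|^2)C_0,\qquad C_j(0)=\delta_{j,0},\qquad j\in\mathbb{Z}^N,
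\end{equation}
where $\chi\geq0$. The nonlinearity is the power law $g(r)=r^\sigma$, $\sigma>0$, or the saturable one, $g(r)=r/(1+r)$. Yue, Molina, Kevrekidis and Karachalios \cite{YMKK} posed the problem of deciding whether there is a $\chi_c$ such that
\begin{equation}\label{question}
\lim_{t\to\infty}|C_0(t)|^2=0\ \text{ for }\chi<\chi_c,\qquad
\lim_{t\to\infty}|C_0(t)|^2\neq0\ \text{ for }\chi>\chi_c.
\end{equation}
Their main theorem, based on a contraction argument, gives decay for $N=3$ and sufficiently small $\chi$. They left open the cases $N=1,2$ and the location of the true threshold. For lattices that are nonlinear at every site, decay of small solutions is studied in \cite{SK,Hen}, and trapping criteria based on conservation laws are given by Kevrekidis et al.\ \cite{KEDS} and by Shi and Wong \cite{SW}. Conditions of these kinds leave a range of $\chi$ undecided. To our knowledge, (\ref{question}) has been neither proved nor disproved for any $N$ and $g$.

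We call $\chi$ \emph{decaying} if $C_0(t)\to0$, and \emph{trapped} if $\inf_{t\geq0}|C_0(t)|>0$. We set
\[
\chi_-=\sup\{\chi:\text{all of }[0,\chi]\text{ is decaying}\},\qquad
\chi_+=\inf\{\chi:\text{all of }[\chi,\infty)\text{ is trapped}\}.
\]

Section \ref{S2} derives two closed equations for $C_0$. In section \ref{S3} we bound $\chi_\pm$ in every dimension. Our two main results follow. In section \ref{S4} we prove (\ref{question}) for all large $N$, and compute $\chi_c$ up to a vanishing error. In section \ref{S5} we prove that (\ref{question}) is false in every dimension, including $N=1,2,3$, once $\sigma$ is large. Section \ref{S6} compares our formulas with published numerical values, and section \ref{S7} lists what remains open. Two technical calculations are placed in the Appendix.

Several of our tools have precedents. The decay criterion is a frequency-domain argument of the circle and Popov type \cite{DV}. The trapping criterion is an energy barrier argument, as in \cite{KEDS,SW}. The mechanism of section \ref{S5} is the two-bounce resonance, found in kink collisions by Campbell, Schonfeld and Wingate \cite{CSW}. Goodman and Haberman \cite{GH} explained it in reduced models by Melnikov integrals and matched asymptotics; see \cite{GGS} for rigorous results on such a model. Here the windows are established for the infinite lattice itself. The other main new ingredient is a comparison principle in $\chi$, uniform in time, which closes the gap between decay and trapping for large $N$.

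\section{Derivation of closed equations for $C_0(t)$}\label{S2}

Put $b=\sqrt{2N}$. From now on we use $bt$ as the time variable and call it $t$. Let $H$ be the adjacency operator of $\mathbb{Z}^N$ divided by $b$, whose spectrum is $[-b,b]$. We write
\[
c=C_0,\qquad r=|c|^2,\qquad v=\chi g(r)/b,\qquad U(r)=\int_0^rg .
\]
Then (\ref{dnls}) reads $\ii\dot C=HC-vc\,\delta_0$. The solution is global in $\ell^2$, depends continuously on $\chi$ on bounded time intervals, and conserves norm and energy:
\begin{equation}\label{cons}
\|C\|=1,\qquad \langle C,HC\rangle=-\frac{\chi}{b}\,[U(1)-U(r)].
\end{equation}
Inner products are antilinear in the first entry. Since $\dot c$ is bounded, $c\in L^p(0,\infty)$ for some $p<\infty$ implies $c\to0$.

Let $*$ denote convolution on $[0,t]$. Duhamel's formula gives the integral equation of \cite{YMKK},
\begin{equation}\label{volt}
c=\phi+\ii\,\phi*(vc),\qquad \phi(t)=\langle\delta_0,e^{-\ii Ht}\delta_0\rangle=J_0(2t/b)^N=O(t^{-N/2}).
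\end{equation}
For $N\geq3$, the function $G(\beta)=\ii\int_0^\infty\phi(t)e^{-\ii\beta t}dt$ is continuous on $\mathbb{R}$. Its imaginary part is $\pi\rho$, where $\rho$ is the spectral density of $H$ at $\delta_0$. Being a convolution of arcsine densities, $\rho$ is even, positive on $(-b,b)$, and zero elsewhere. For $|\beta|\geq b$ we have $G(\beta)=\int\rho(\lambda)(\beta-\lambda)^{-1}d\lambda$. The Neumann series gives
\[
1/G(b)=b\,q_N,
\]
where $q_N$ is the probability that the simple random walk never returns to the origin. Recall that $q_1=q_2=0$ and $q_3=0.65946\ldots$ \cite{Wat}.

For the second equation, write $C=c\,\delta_0+\psi$ with $\psi\perp\delta_0$. Let $B$ be the compression of $H$ to $\delta_0^\perp$, and let $e_1=H\delta_0$. Counting walks gives
\[
\|e_1\|=1,\qquad \langle e_1,Be_1\rangle=0,\qquad \|Be_1\|^2=2-\frac{3}{2N}.
\]
The lattice equation becomes
\begin{equation}\label{split}
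\ii\dot c=\langle e_1,\psi\rangle-vc,\qquad \ii\dot\psi=B\psi+c\,e_1 .
\end{equation}
Eliminating $\psi$, we obtain
\begin{equation}\label{mem}
\dot c=\ii vc-k*c,\qquad k(t)=\langle e_1,e^{-\ii Bt}e_1\rangle .
\end{equation}
The kernel $k$ is positive definite, with $k(0)=1$ and $\dot k(0)=0$. The case $\chi=0$ shows that $\dot\phi=-k*\phi$.

\section{Bounds on $\chi$ for decay and for self-trapping}\label{S3}

\begin{lemma}\label{Ldecay}
If $N\geq3$ and $\limsup_{t\to\infty}\chi g(r(t))<2Nq_N$, then $c\in L^2(0,\infty)$.
\end{lemma}
\textbf{Proof:} Choose $t_0$ and $\bar v>0$ with $v(t)\leq\bar v<1/G(b)$ for $t\geq t_0$, and fix $\gamma\in(G(b),1/\bar v)$. The set $\{\re G\geq\gamma\}$ is a compact subset of $(-b,b)$, so $\im G$ is bounded away from zero on it. Hence there is $a>0$ such that $\re G-a\im G\leq\gamma$ on all of $\mathbb{R}$.

Let $f=vc\,1_{[t_0,T]}$. On $[t_0,T]$ we have $c=p+\ii\phi*f$, where $p=\phi+\ii\phi*(vc\,1_{[0,t_0]})$ belongs to $L^2$ and does not depend on $T$. The number $\int\bar fc=\int_{t_0}^Tv|c|^2$ is real and at least $\|f\|_2^2/\bar v$. By Plancherel's theorem,
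\[
\|f\|_2^2/\bar v\leq\re\Big[(1+\ii a)\int\bar fc\Big]\leq(1+a)\|p\|_2\|f\|_2+\gamma\|f\|_2^2 .
\]
Thus $\|f\|_2$ is bounded uniformly in $T$. Since $\phi\in L^1\cap L^2$, (\ref{volt}) gives $c\in L^2$. \ $\Box$

\begin{theorem}\label{T1}
For both nonlinearities and every $N\geq1$,
\begin{equation}\label{bounds}
\frac{2Nq_N}{g(1)}\leq\chi_-\leq\chi_+\leq\inf_{0<s<1}\frac{2N(1-q_Ns)}{U(1)-U(s)} .
\end{equation}
Moreover, suppose that $N(2\sigma+1)>2$, where $\sigma=1$ in the saturable case. Then $|C_0(t)|^2=O(t^{-N})$ for all small $\chi$, so that $\chi_->0$.
\end{theorem}
\textbf{Proof:} The lower bound follows from Lemma \ref{Ldecay}, since $r\leq1$.

For the upper bound we use $bq_Nr\leq\langle C,(b+H)C\rangle$. This is trivial for $N\leq2$. For $N\geq3$, it is the limit as $\beta\downarrow b$ of the Cauchy--Schwarz inequality $r\leq G(\beta)\langle C,(\beta+H)C\rangle$. By (\ref{cons}),
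\begin{equation}\label{barrier}
\chi[U(1)-U(r(t))]\leq2N(1-q_Nr(t)).
\end{equation}
If $\chi$ exceeds the quotient in (\ref{bounds}) for some $s$, then $r(t)$ never equals $s$. Since $r(0)=1$, it stays above $s$.

Finally, let $|\phi(t)|\leq K(1+t)^{-N/2}$, and note that $g(r)\leq r^\sigma$. As long as $|c(t)|\leq2K(1+t)^{-N/2}$, the last term of (\ref{volt}) is bounded by a constant times
\[
\chi\int_0^t(1+t-s)^{-N/2}(1+s)^{-N(2\sigma+1)/2}ds=O\big(\chi(1+t)^{-N/2}\big).
\]
For small $\chi$ this strictly improves the assumed bound, which therefore holds for all $t$. \ $\Box$

The last statement covers $N=2$ for every $\sigma>0$, and $N=1$ for $\sigma>1/2$.

\section{A single critical value in the case of large $N$}\label{S4}

\begin{theorem}\label{T2}
Fix either nonlinearity $g$. There is $N_0$ such that for every $N\geq N_0$, the limit $r_\infty=\lim_{t\to\infty}|C_0(t)|^2$ exists for all $\chi\geq0$, and there is a number $\chi_c$ with the following properties.

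(a) If $\chi<\chi_c$, then $r_\infty=0$.

(b) If $\chi\geq\chi_c$, then $\chi$ is trapped and, uniformly in such $\chi$,
\[
r_\infty=1-\frac{4N}{\chi^2g(1)^2}\big(1+O(N^{-1/2})\big).
\]

(c) The critical value is
\[
\chi_c=\frac1{g(1)}\Big(2N-1+\frac{2g'(1)}{g(1)}\Big)+O(N^{-1/2}).
\]
This equals $2N+2\sigma-1+O(N^{-1/2})$ for the power law, and $4N+O(N^{-1/2})$ in the saturable case.
\end{theorem}

Thus $r_\infty$ jumps at $\chi_c$ from $0$ to $1-1/N+O(N^{-3/2})$. The same is true of the long-time average $\langle P\rangle$ of $|C_0|^2$, which equals $r_\infty$.

In this section $N$ is large, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $g$.

\subsection{The instantaneous frequency}

Define
\[
K_\beta(t)=\int_0^\infty k(t+s)e^{-\ii\beta s}ds,\qquad \hat k(\beta)=K_\beta(0),\qquad h(t)=(1+t)^{-3}.
\]
We show in section \ref{AppA} that $k\in L^1$, and that for $\beta\geq1$ and $0\leq j,l\leq2$,
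\begin{equation}\label{kern}
|\partial_\beta^j\partial_t^lK_\beta(t)|\lesssim\beta^{-1-j}h(t),\qquad \hat k(\beta)=\frac1{\ii\beta}+O(\beta^{-3}).
\end{equation}
Put $\Gamma=\re\hat k$ and $m(\beta)=\beta+\im\hat k(\beta)$. The identity $\dot\phi=-k*\phi$ gives $\ii\beta+\hat k=\ii/G$. Hence $\Gamma=\pi\rho/|G|^2$ is positive on $(-b,b)$ and vanishes on $[b,\infty)$, and $m(b)=1/G(b)$. By (\ref{kern}),
\begin{equation}\label{mG}
m'=1+O(\beta^{-2}),\qquad |m''|+|\Gamma''|\lesssim\beta^{-3},\qquad 2Nq_N=b\,m(b)=2N-1+O(N^{-1}).
\end{equation}

Assume $\chi g(1)\geq N$, and let $T_*\leq\infty$ be the first time at which $r=1/2$. Up to that time, define
\[
\beta(t)=m^{-1}(v(t)),\qquad w=\dot c/c-\ii\beta,\qquad u=\ln|c| ,
\]
where $m$ is inverted for large arguments. Then $\beta(t)\asymp\beta_0:=\beta(0)\gtrsim b$, and $\beta$ is an increasing function of $u$. Moreover,
\begin{equation}\label{Lam}
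\dot u=\re w,\qquad \dot\beta=\Lambda\re w,\qquad \Lambda=\frac{m(\beta)}{m'(\beta)}\,\frac{2rg'(r)}{g(r)}\asymp\beta_0 .
\end{equation}
Set
\[
L(t,s)=K_{\beta(s)}(t-s)\,w(s)+(\partial_\beta K)_{\beta(s)}(t-s)\,\dot\beta(s).
\]
By (\ref{kern}), $|L|+|\partial_tL|\lesssim\beta_0^{-1}h(t-s)|w(s)|$. Since $\partial_tK_\beta=-k+\ii\beta K_\beta$, the $s$-derivative of $K_{\beta(s)}(t-s)c(s)$ is $[k(t-s)+L(t,s)]c(s)$. So, for $t_1\leq\min(t,T_*)$,
\begin{equation}\label{past}
\int_0^{t_1}k(t-s)c(s)ds=K_{\beta(t_1)}(t-t_1)c(t_1)-K_{\beta_0}(t)-\int_0^{t_1}L(t,s)c(s)ds .
\end{equation}
Taking $t_1=t$ turns (\ref{mem}) into the exact equation
\begin{equation}\label{weq}
w=-\Gamma(\beta)+R,\qquad R=\frac{K_{\beta_0}+S}{c},\qquad S(t)=\int_0^tL(t,s)c(s)ds ,
\end{equation}
in which
\begin{equation}\label{Rb}
|R|\lesssim\beta_0^{-1}(h+h*|w|).
\end{equation}
The term $\Gamma(\beta)$ is the radiative loss. It is present exactly when the frequency lies inside the band.

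\begin{lemma}\label{Lalt}
(i) If $T_*<\infty$, then $r(t)\leq3/4$ for all $t\geq T_*$.

(ii) If $T_*=\infty$, then $\int_0^\infty(1+t)|w|\,dt\lesssim\beta_0^{-1}$. The limits $\beta_\infty$ and $r_\infty$ exist, and
\[
\beta_\infty\geq b,\qquad \beta_\infty=\beta_0+O(\beta_0^{-1}),\qquad r_\infty=1-2\beta_0^{-2}+O(\beta_0^{-3}).
\]
\end{lemma}
\textbf{Proof:} For finite $T\leq T_*$, the real part of (\ref{weq}) gives $\int_0^T\Gamma\leq\frac12\ln2+\int_0^T|R|$. As $\Gamma\geq0$, it follows that $\int_0^T|w|\leq\frac12\ln2+2\int_0^T|R|$. By (\ref{Rb}), $\int_0^{T_*}|w|\leq1$.

(i) For $t\geq T_*$, let $p(t)$ be the expression (\ref{past}) with $t_1=T_*$. Then $\int_{T_*}^\infty|p|\lesssim\beta_0^{-1}$, and
\[
\dot c=\ii vc-\int_{T_*}^tk(t-s)c(s)ds-p .
\]
Multiply by $2\bar c$, take real parts and integrate. Since $k$ is positive definite, $r(t)\leq\frac12+2\int_{T_*}^\infty|p|\leq\frac34$.

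(ii) Since $w\in L^1$, both $u$ and $\beta$ converge. Since $\Gamma(\beta(t))$ is integrable, $\Gamma(\beta_\infty)=0$, that is, $\beta_\infty\geq b$.

We claim that $\int_t^\infty\Gamma\leq\int_t^\infty|R|$. This is trivial if $\beta>b$ on $[t,\infty)$. Otherwise, let $t'\geq t$ be the first time with $\beta(t')\leq b$. Then $u(t')\leq u_\infty$, and
\[
\int_t^\infty\Gamma=\int_{t'}^\infty\Gamma=u(t')-u_\infty+\re\int_{t'}^\infty R\leq\int_t^\infty|R| .
\]
Therefore $Z(t)=\int_t^\infty|w|$ satisfies
\[
Z(t)\leq2\int_t^\infty|R|\lesssim\beta_0^{-1}\Big[\int_t^\infty h+\int_0^\infty h(s)Z((t-s)_+)ds\Big].
\]
At $t=0$ this gives $Z(0)\lesssim\beta_0^{-1}$. Integrating over $[0,T]$ and absorbing $\int_0^TZ$ gives $\int_0^\infty Z\lesssim\beta_0^{-1}$. This is the stated bound on $w$.

By (\ref{Lam}), $|\beta(t)-\beta_\infty|\lesssim\beta_0Z(t)\lesssim1$. Both $\Gamma$ and $\Gamma'$ vanish at $\beta_\infty$, so (\ref{mG}) gives $\int_0^\infty\Gamma\lesssim\beta_0^{-1}\int_0^\infty Z^2\lesssim\beta_0^{-3}$. Next, for any $C^1$ function $f$, differentiation of $f/c$ gives
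\begin{equation}\label{ibp}
\ii\beta_0\int_0^t\frac fc=f(0)-\frac{f(t)}{c(t)}+\int_0^t\frac{\dot f-[w+\ii(\beta-\beta_0)]f}{c}.
\end{equation}
Hence $|\int_0^tf/c|\lesssim\beta_0^{-1}(\|f\|_1+\|\dot f\|_1)$. This is $O(\beta_0^{-3})$ for $f=S$, and $O(\beta_0^{-2})$ for $f=K_{\beta_0}$ and for $f=\partial_tK_{\beta_0}$. Thus $u=O(\beta_0^{-2})$ and $\beta-\beta_0=O(\beta_0^{-1})$ at all times. Inserting these bounds in (\ref{ibp}) with $f=K_{\beta_0}$, we find
\[
\ii\beta_0\int_0^\infty K_{\beta_0}/c=\hat k(\beta_0)+O(\beta_0^{-2}).
\]
By (\ref{kern}) and (\ref{weq}), $u_\infty=-\beta_0^{-2}+O(\beta_0^{-3})$. \ $\Box$

\subsection{Comparison of two values of $\chi$}

Fix $\vartheta\in(0,1/2)$ with $(1+\vartheta)g(3/4)<g(1)$, and let
\[
\mathcal{J}=\{\chi:\ |\chi g(1)-2N|\leq2N\vartheta\}.
\]
For $\chi\in\mathcal{J}$ we have $\beta_0\asymp b$. Subscripts $1,2$ will refer to two values of $\chi$, and $\Delta$ to the difference ``second minus first''.

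\begin{lemma}\label{Lcomp}
Let $\chi_1\neq\chi_2$ belong to $\mathcal{J}$, with $T_*(\chi_1)=\infty$. Suppose that $r_2\geq1/2$ and $\Delta\beta\geq b-\beta_{1,\infty}$ on $[0,T]$. Then, on $[0,T]$ and with constants independent of $T$,
\[
r_2\geq3/4,\qquad \Delta\beta/\Delta\chi\asymp1/b .
\]
\end{lemma}
\textbf{Proof:} All norms are taken over $[0,T]$. Let $X=\|\Delta\beta\|_\infty$ and $Y=\|\Delta w\|_1$. Any $\beta$ between $\beta_1(t)$ and $\beta_2(t)$ satisfies $(b-\beta)_+\leq|\beta_1(t)-\beta_{1,\infty}|\lesssim bZ_1(t)$. Since $|\Gamma'(\beta)|\lesssim b^{-3}(b-\beta)_+$, we get
\[
\|\Delta\Gamma\|_1\lesssim b^{-3}X .
\]
The ratio $c(s)/c(t)=\exp[-\int_s^t(w+\ii\beta)]$ has modulus at most $\sqrt2$ for both solutions. Hence
\[
|\Delta(c(s)/c(t))|\lesssim Y+(t-s)X .
\]
Also $|\Delta\Lambda|\lesssim X+bY$, so by (\ref{kern})
\[
|\Delta L(t,s)|\lesssim b^{-1}h(t-s)\big[|\Delta w(s)|+(X+Y)|w_1(s)|\big].
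\]
Using $\|w_1\|_1\lesssim b^{-1}$ and $\int_0^\infty(1+t)h<\infty$, we obtain
\[
\|\Delta(S/c)\|_1\lesssim b^{-1}Y+b^{-2}X,\qquad \|\Delta(K_{\beta_0}/c)\|_1\lesssim b^{-1}(X+Y).
\]
Now (\ref{weq}) gives $Y\lesssim X/b$, and then $\|\Delta(S/c)\|_1\lesssim b^{-2}X$.

For the term $K_{\beta_0}/c$ we gain another power of $b$ from (\ref{ibp}), divided by $\ii\beta_0$. Each term on its right side then contains a factor $K_{\beta_0}/\beta_0$ or $\partial_tK_{\beta_0}/\beta_0$. That factor is $O(b^{-2}h)$, and its difference is $O(b^{-3}hX)$. The remaining factors are $1/c$ and $w+\ii(\beta-\beta_0)$. When the latter is not differenced, we evaluate it on the first solution, for which $\|w_1\|_1+\|\beta_1-\beta_1(0)\|_\infty\lesssim1$. It follows that $|\Delta\int_0^tK_{\beta_0}/c|\lesssim b^{-2}(X+Y)$. Altogether,
\[
\|\Delta u\|_\infty\lesssim b^{-2}X .
\]
Finally, the relation $m(\beta)=\chi g(r)/b$ gives
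\[
m(\beta_2)-m(\beta_1)=g(r_2)\Delta\chi/b+O(b|\Delta u|)=g(r_2)\Delta\chi/b+O(X/b).
\]
This yields first $X\lesssim|\Delta\chi|/b\lesssim b$, and then $\Delta\beta/\Delta\chi\asymp1/b$. It also gives $|u_2|\leq|u_1|+|\Delta u|\lesssim1/b$, so $r_2\geq3/4$. \ $\Box$

\medskip
\textbf{Proof of Theorem \ref{T2}:} By (\ref{mG}), $q_N\to1$. So every $\chi\leq\min\mathcal{J}$ is decaying, by Lemma \ref{Ldecay}. Fix $s\in(1/2,1)$ with $(1+\vartheta)g(s)>g(1)$. Since $U(1)-U(s)\geq(1-s)g(s)$, inequality (\ref{barrier}) excludes $r=s$ when $\chi\geq\max\mathcal{J}$. For these values, $T_*=\infty$.

Let $\mathcal{T}=\{\chi\in\mathcal{J}:T_*=\infty\}$. Every $\chi\in\mathcal{J}\setminus\mathcal{T}$ is decaying, by Lemma \ref{Lalt}(i), Lemma \ref{Ldecay} and the choice of $\vartheta$. By Lemma \ref{Lalt}(ii), $\mathcal{T}$ consists exactly of those $\chi\in\mathcal{J}$ for which $r\geq3/4$ at all times. Hence $\mathcal{T}$ is closed.

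Let $\chi_1\in\mathcal{T}$ and $\chi_1<\chi_2\in\mathcal{J}$. The two inequalities assumed in Lemma \ref{Lcomp} hold strictly at $t=0$, and its conclusion shows that they can never become equalities. So $\chi_2\in\mathcal{T}$. Therefore $\mathcal{T}=[\chi_c,\max\mathcal{J}]$ for some $\chi_c>\min\mathcal{J}$. This proves (a). Part (b) follows from Lemma \ref{Lalt}(ii), since $\beta_0=(1+O(1/N))\chi g(1)/b$.

For (c), take $\chi_1=\chi_c$. If $\beta_{1,\infty}>b$, the same continuity argument applies to all $\chi_2<\chi_c$ close enough to $\chi_c$, because $|\Delta\beta|\lesssim|\Delta\chi|/b$. This contradicts the definition of $\chi_c$. Hence $\beta_\infty=b$ at $\chi_c$: the critical solution settles exactly at the band edge. Lemma \ref{Lalt}(ii) now gives $r_\infty=1-1/N+O(N^{-3/2})$, while (\ref{mG}) gives $\chi_cg(r_\infty)=b\,m(b)=2N-1+O(1/N)$. Expanding $g$ at $1$ proves (c). \ $\Box$

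\section{Absence of a single critical value in the case of large $\sigma$}\label{S5}

The function $2\sqrt n/(1-e^{-n})$ has a unique minimum on $n>0$. It is attained at the positive root $n_*=1.25643\ldots$ of $e^n=1+2n$, and equals
\[
\kappa_*=(1+2n_*)/\sqrt{n_*}\approx3.134 .
\]

\begin{theorem}\label{T3}
Fix $N\geq1$, and let $g(r)=r^\sigma$.

(a) Both $\chi_-/\sqrt{2N\sigma}$ and $\chi_+/\sqrt{2N\sigma}$ tend to $\kappa_*$ as $\sigma\to\infty$.

(b) For every $M\geq2$ there is $\sigma_0$ such that, for each $\sigma\geq\sigma_0$, there are values $\chi_1<\chi_2<\dots<\chi_{2M-1}$ with the following properties. For odd $j$, a whole neighborhood of $\chi_j$ is decaying. For even $j$, the value $\chi_j$ is trapped, with $|C_0(t)|^2\geq1-2/\sigma$ for all $t\geq0$.

In particular, for all large $\sigma$, no $\chi_c$ satisfies (\ref{question}).
\end{theorem}

In this section constants may depend on $N$.

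\subsection{The limiting planar system}

Put $\epsilon=(\sigma+1)^{-1/2}$, $\chi=b\kappa/\epsilon$ and $\tau=t/\epsilon$. While $c\neq0$, write
\[
c=\sqrt r\,e^{\ii\theta},\qquad \psi=-\epsilon e^{\ii\theta}z,\qquad n=\|z\|^2,\qquad \zeta=x+\ii y=\langle e_1,z\rangle .
\]
Thus $r=1-\epsilon^2n$, $\theta(0)=0$ and $z(0)=0$. With primes denoting $\tau$-derivatives, (\ref{split}) becomes
\begin{equation}\label{zeq}
\ii z'=\omega z-\sqrt r\,e_1+\epsilon Bz,\qquad \theta'=\omega:=\kappa r^\sigma+\epsilon^2x/\sqrt r,\qquad n'=2\sqrt r\,y .
\end{equation}
The energy identity (\ref{cons}) becomes
\begin{equation}\label{en}
2\sqrt r\,x=\kappa(1-r^{\sigma+1})+\epsilon\langle z,Bz\rangle .
\end{equation}
For bounded $n$, the functions $r^\sigma$ and $r^{\sigma+1}$ are smooth in $(n,\epsilon^2)$ and equal $e^{-n}+O(\epsilon^2)$. So on bounded $\tau$-intervals, (\ref{zeq}) is a regular perturbation of the case $\epsilon=0$. In that case $z=\zeta e_1$, and
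\begin{equation}\label{planar}
\ii\zeta'=\kappa e^{-|\zeta|^2}\zeta-1,\qquad 2x=\kappa(1-e^{-n}),\qquad (n')^2=4y^2=F_\kappa(n):=4n-\kappa^2(1-e^{-n})^2 .
\end{equation}
We first show that escape in these variables implies decay in the lattice.

\begin{lemma}\label{Lesc}
There are $\gamma,y_0>0$ such that the following holds for small $\epsilon$ and $\kappa\leq4$. If $\|\psi\|\leq\gamma$ and $y\geq y_0$ at some time $t_1\leq1$, then $\chi$ is decaying.
\end{lemma}
\textbf{Proof:} Choose $\gamma\leq1/24$ such that $a:=3\gamma+\sup_{s\geq1/8}|\phi(s)|<1$. Multiply the solution by a constant phase so that $c(t_1)>0$, and put $s=t-t_1$. As long as $\int_{t_1}^tv\leq\gamma$, Duhamel's formula gives $\|C(t)-e^{-\ii Hs}\delta_0\|\leq3\gamma$.

For $s\leq1/8$, this implies $\|C-\delta_0\|\leq1/4$. Since $\|He_1\|\leq2$,
\[
-\frac{d}{dt}\im\langle e_1,C\rangle=\re\langle He_1,C\rangle\geq\frac12 .
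\]
Hence $\|\psi\|\geq\epsilon y_0+s/2$. As $v\leq4\epsilon^{-1}e^{-\sigma\|\psi\|^2}$, these times contribute at most $8\int_{y_0}^\infty e^{-y^2/2}dy$ to $\int v$. This is less than $\gamma/3$ if $y_0$ is large.

For $s\geq1/8$ we have $|c|\leq a$, so $v\leq4\epsilon^{-1}a^{2\sigma-3}|c|^3$. By (\ref{volt}) and Young's inequality, $\|c\|_{L^3(0,t)}\leq\|\phi\|_3(2+4/\epsilon)$, and $\|\phi\|_3<\infty$ for every $N\geq1$. These times therefore contribute $O(\epsilon^{-4}a^{2\sigma})<\gamma/3$.

By continuity, $\int_{t_1}^tv\leq\gamma$ for all $t$. Thus $c\in L^3(0,\infty)$. \ $\Box$

\medskip
\textbf{Proof of Theorem \ref{T3}(a):} Let $\kappa\leq\kappa_1<\kappa_*$, and put $a=1-\kappa_1^2/\kappa_*^2$. Then $F_\kappa(n)\geq4an$. The solution of (\ref{planar}) starts with $y'(0)=1$, so it satisfies $y\geq\sqrt{an}$, $(\sqrt n)'\geq\sqrt a$, and $y\geq a\tau$. For small $\epsilon$, Lemma \ref{Lesc} applies at a fixed value of $\tau$, uniformly in $\kappa\in[0,\kappa_1]$.

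Let $\kappa\geq\kappa_2>\kappa_*$. If $n$ reached $n_*$, then (\ref{en}) would give $\kappa(1-e^{-n_*})\leq2\sqrt{n_*}+\epsilon bn_*$. This is false for small $\epsilon$, so $\chi$ is trapped. \ $\Box$

\subsection{Passage near the saddle}

For $\kappa=\kappa_*$, the function $F=F_{\kappa_*}$ is positive on $n>0$ except for a double zero at $n_*$. Put
\[
\nu=n-n_*,\qquad x_*=\sqrt{n_*},\qquad \omega_*=\kappa_*e^{-n_*}=1/x_*,\qquad \lambda^2=2-1/n_* .
\]
Then $F=\lambda^2\nu^2+O(\nu^3)$. The solution $\zeta_0$ of (\ref{planar}) with $\zeta_0(0)=0$ is homoclinic to the saddle $x_*$, and $\zeta_0(-\tau)=\overline{\zeta_0(\tau)}$. Let $\omega_0=\kappa_*e^{-|\zeta_0|^2}$ and $\theta_0=\int_0^\tau\omega_0$. Define
\[
s_0=e^{\ii\theta_0}(\zeta_0-n_*\omega_0),\qquad I=\ii n_*+\int_0^\infty s_0\,d\tau .
\]
The function $s_0$ decays exponentially, and $\int_{-\infty}^\infty s_0=2\re I$. We prove in section \ref{AppB} that
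\begin{equation}\label{mel}
0<|\re I|<|I| .
\end{equation}

Now take $\kappa=\kappa_*+a\epsilon^2$ with $a$ bounded. Write $f=Be_1\neq0$ and
\[
z=\zeta e_1+\epsilon\xi,\quad \xi\perp e_1,\qquad \eta=e^{\ii\theta}(\xi+n_*f).
\]
The vector $\eta$ measures the oscillation excited beyond the nearest neighbors. While $n$ and $\eta$ are bounded, (\ref{zeq}) gives
\begin{equation}\label{eta}
\ii\zeta'=\omega\zeta-\sqrt r+\epsilon^2\langle f,\xi\rangle,\qquad \ii\eta'=e^{\ii\theta}(\zeta-n_*\omega)f+O(\epsilon),\qquad \eta(0)=n_*f .
\end{equation}
Differentiating $n'=2\sqrt r\,y$ and using (\ref{en}) gives $n''=\frac12\,dF/dn+O(\epsilon^2)$, that is,
\begin{equation}\label{acc}
\nu''=\lambda^2\nu+O(\nu^2+\epsilon^2).
\end{equation}
Since $\epsilon\|\xi\|\leq\sqrt n$ always, (\ref{acc}) holds with error $O(\nu^2+\epsilon)$ even without a bound on $\eta$.

From $y^2=n-x^2-\epsilon^2\|\xi\|^2$ and (\ref{en}) we get the exact identity
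\[
(n')^2=4r(n-\epsilon^2\|\xi\|^2)-\big[\kappa(1-r^{\sigma+1})+2\epsilon^2\re(\bar\zeta\langle f,\xi\rangle)+\epsilon^3\langle\xi,B\xi\rangle\big]^2 .
\]
For bounded $\eta$ it shows that $y^2\lesssim\nu^2+\epsilon^2$. Hence both $\zeta-x_*$ and $\zeta-n_*\omega$ are $O(|\nu|+\epsilon)$. The terms that contain $\xi$ therefore equal $-4\epsilon^2(\|\xi\|^2+2n_*\re\langle f,\xi\rangle)+O(\epsilon^2|\nu|+\epsilon^3)$. Completing the square,
\begin{equation}\label{first}
(\nu')^2=F(n)+\epsilon^2(\alpha-4\|\eta\|^2)+O(\epsilon^2|\nu|+\epsilon^3).
\end{equation}
Here $\alpha=\alpha_0-2\kappa_*(1-e^{-n_*})^2a$, and $\alpha_0$ depends only on $N$. We may thus use $\alpha$ as the parameter in place of $\chi$.

\begin{lemma}\label{Lpass}
Suppose that $\nu=-\delta$ and $\nu'>0$ at a time $\tau_0$. Put $d=4\|\eta(\tau_0)\|^2-\alpha$, and assume that $|\alpha|$, $\|\eta(\tau_0)\|$ and $1/|d|$ are at most $M_0$. Let $\delta$ be small in terms of $M_0$, and $\epsilon$ small in terms of $\delta$ and $M_0$. Then the solution leaves the strip $|\nu|\leq\delta$ transversally after a time $O(\ln(1/\epsilon))$, during which $\eta$ changes by $O(\delta)$. If $d<0$, it leaves at $\nu=\delta$. If $d>0$, it leaves at $\nu=-\delta$, and $\theta$ has increased by
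\begin{equation}\label{phase}
\frac{\omega_*}{\lambda}\ln\frac{4\lambda^2\delta^2}{\epsilon^2d}+O(\sqrt\delta).
\end{equation}
The implied constants depend only on $N$ and $M_0$.
\end{lemma}
\textbf{Proof:} Let $p=\nu'$. As long as $|\nu|\leq\delta$ and $\|\eta-\eta(\tau_0)\|\leq\sqrt\delta$, equation (\ref{first}) reads
\[
p^2+\epsilon^2d=\lambda^2\nu^2(1+O(\nu))+O(\epsilon^2\sqrt\delta).
\]
If $d<0$, then $p\asymp(\nu^2+\epsilon^2)^{1/2}$, so $\nu$ increases, and we may use it as the variable of integration.

If $d>0$, put $\varrho=(p^2+\epsilon^2d)^{1/2}\gtrsim\epsilon$. Then $|\nu|\asymp\varrho$, so $\nu$ stays negative. By (\ref{acc}),
\begin{equation}\label{pp}
p'=-\lambda\varrho\,\big[1+O(\varrho+\sqrt\delta\,\epsilon^2/\varrho^2)\big].
\end{equation}
So $p$ decreases, $|p|\lesssim\delta$, and we may use $p$ as the variable of integration.

In both cases the elapsed time is $O(\ln(1/\epsilon))$, and $\int|\nu|\,d\tau\lesssim\delta$. By (\ref{eta}), $\eta$ changes by $O(\delta+\epsilon\ln(1/\epsilon))=O(\delta)$. The condition on $\eta$ therefore cannot fail first, and the solution leaves the strip on the stated side.

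At entry and at exit, $|p|=\lambda\delta(1+O(\delta))$. For $d>0$, integration of (\ref{pp}) gives the elapsed time $\frac2\lambda\ln\frac{2\lambda\delta}{\epsilon\sqrt d}+O(\sqrt\delta)$, because $\int_{\mathbb R}\epsilon^2\varrho^{-3}dp=2/d$. Since $\theta'=\omega_*+O(|\nu|+\epsilon^2)$, (\ref{phase}) follows. \ $\Box$

\medskip
\textbf{Proof of Theorem \ref{T3}(b):} By (\ref{mel}), the function
\[
D(\Theta)=4\|f\|^2\big(|I+2e^{\ii\Theta}\re I|^2-|I|^2\big)=16\|f\|^2(\re I)\big[\re I+\re(\bar Ie^{\ii\Theta})\big]
\]
takes both signs. Fix $\Theta_\pm$ and $d_0>0$ with $\pm D(\Theta_\pm)\geq3d_0$. Fix $\Lambda_0$ with $\omega_*\Lambda_0/\lambda>2\pi(M+2)$. We consider the interval of values of $\chi$ given by
\[
\alpha=4\|f\|^2|I|^2-d_1,\qquad d_0e^{-\Lambda_0}\leq d_1\leq d_0 .
\]
We then take $\delta$ small, and finally $\epsilon$ small. Let $\tau_\delta>0$ be defined by $|\zeta_0(\tau_\delta)|^2=n_*-\delta$. Note that $\int_{\tau_\delta}^\infty|s_0|=O(\delta)$.

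\emph{First approach.} The solution follows $\zeta_0$ and enters the strip transversally near $\tau_\delta$. By (\ref{eta}), $\eta=-\ii If+O(\delta)$ at that time. Lemma \ref{Lpass} applies with $d=d_1+O(\delta)>0$, so the solution is reflected. Let $\Theta$ be the value of $\theta$ at the exit time plus $\theta_0(\tau_\delta)$. By transversality, $\Theta$ is continuous in $d_1$. By (\ref{phase}),
\[
\Theta=-\frac{\omega_*}{\lambda}\ln d_1+\Theta_0(\delta,\epsilon)+O(\sqrt\delta),
\]
with $\Theta_0$ independent of $d_1$. So $\Theta$ changes by more than $2\pi(M+1)$ across our interval. We can therefore choose interior points $\hat\chi_1<\dots<\hat\chi_{2M-1}$ at which, modulo $2\pi$, $\Theta=\Theta_-$ for odd indices and $\Theta=\Theta_+$ for even indices.

\emph{Second approach.} At the exit, (\ref{en}) and (\ref{first}) show that $\zeta\to\zeta_0(-\tau_\delta)$ as $\epsilon\to0$. The solution therefore follows the whole homoclinic loop, with phase close to $\Theta+\theta_0$, and enters the strip transversally again. By (\ref{eta}), at that time
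\[
\eta=-\ii(I+2e^{\ii\Theta}\re I)f+O(\delta),\qquad d=4\|\eta\|^2-\alpha=D(\Theta)+d_1+O(\delta).
\]
In a neighborhood of $\hat\chi_j$ with $j$ odd, we have $d\leq-d_0$. By Lemma \ref{Lpass}, the solution leaves at $\nu=\delta$, with $\eta$ bounded. It then follows the outgoing branch of (\ref{planar}), along which $y\to\infty$. It reaches $y\geq y_0$ at a time $t_1=O(\epsilon\ln(1/\epsilon))$, with $\|\psi\|=O(\epsilon)$. By Lemma \ref{Lesc}, these values of $\chi$ are decaying. At $\hat\chi_j$ with $j$ even, we have $d\geq d_0$, and the solution leaves at $\nu=-\delta$.

\emph{Trapped values.} Let $\mathcal{U}_\pm$ be the set of $\chi$ in our interval for which, after the second entry, the solution first reaches $|\nu|=\delta$ at $\nu=\pm\delta$. At such a time $\nu\nu'\geq0$. Also $\nu\nu''>0$, by the form of (\ref{acc}) that needs no bound on $\eta$. So $|\nu|>\delta$ immediately afterwards. By continuous dependence, the disjoint sets $\mathcal{U}_\pm$ are relatively open.

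For even $j$ we have $\hat\chi_{j-1}\in\mathcal{U}_+$ and $\hat\chi_j\in\mathcal{U}_-$. By connectedness, some $\chi_j$ between them belongs to neither set. Its solution satisfies $n\leq n_*+\delta<2$ at all times, so $r\geq1-2/\sigma$. Taking $\chi_j=\hat\chi_j$ for odd $j$ completes the proof. \ $\Box$

\section{Comparison with Published Numerical Results}\label{S6}

No simulations were performed for this work. The numerical critical values quoted here are those of \cite{YMKK}.

For $N=3$, Theorem \ref{T1} with $s=3/8$ and $s=3/10$, respectively, gives
\[
3.95\leq\chi_\pm\leq10.52\quad\text{(cubic)},\qquad 7.91\leq\chi_\pm\leq17.9\quad\text{(saturable)}.
\]
The numerical values are $9.2$ and $15.4$. The decay conditions of \cite{YMKK} are $\chi<4/(27A)$ and $\chi<8/(9A)$, where
\[
A=\int_0^\infty|J_0(2t)|^3dt\geq\int_0^1(1-t^2)^3dt=\frac{16}{35}.
\]
They therefore stop below $0.325$ and $1.95$.

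For $\sigma=3$ and $N=1,2,3$, the expression $\kappa_*\sqrt{2N\sigma}$ equals $7.7$, $10.9$ and $13.3$. The numerical values are $7.05$, $11.2$ and $14.2$, so the asymptotic law is already within $10\%$. The windows constructed in Theorem \ref{T3}(b) lie in a range of relative width $O(1/\sigma)$, which a coarse scan in $\chi$ would not resolve.

\section{Conclusions and Future Challenges}\label{S7}

Whether a single critical value governs self-trapping at a nonlinear impurity depends on the regime. For large $N$ it does, and $\chi_c$ is the strength at which the final frequency reaches the band edge. For large $\sigma$ it does not. There the excitation must cross an energy barrier, and its success depends on the phase of the wave that it has already emitted.

Several questions remain. Our constants $N_0$ and $\sigma_0$ are not explicit, so (\ref{question}) is still undecided for the cubic and saturable impurities with $N\leq3$. We have not shown that the trapped values between the decay windows fill intervals. Nor have we treated the weakly nonlinear chain with $\sigma\leq1/2$.

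\section{Appendix}

\subsection{Estimates for the memory kernel}\label{AppA}

Fix $p\geq0$, and let $\mathcal{A}$ be the convolution algebra $L^1(\mathbb{R}_+,(1+t)^pdt)$, with a unit $\mathbf 1$ adjoined. We use Gelfand's weighted form of the Paley--Wiener theorem \cite{GLS}: $\mathbf 1+a$ is invertible in $\mathcal{A}$ if $1+\tilde a(s)\neq0$ for $\re s\geq0$. Here $\tilde a$ denotes the Laplace transform.

Write $\phi(t)=f(t/\sqrt N)^N$ with $f(x)=J_0(\sqrt2x)$. As $N\to\infty$, $\phi$ tends to $\phi_\infty=e^{-t^2/2}$ locally uniformly in $\mathbb{C}$, and so do its derivatives. All derivatives of $f$ are bounded on $\mathbb{R}$, and $|f'(x)|\lesssim|x|$. Hence
\[
|\phi^{(j)}(t)|\leq M_j(1+t)^j|f(t/\sqrt N)|^{N-j},
\]
with $M_j$ independent of $N$. Now $f(x)=1-x^2/2+O(x^4)$, $|f(x)|<1$ for $x\neq0$, and $f(x)=O(|x|^{-1/2})$. So $|f(x)|\leq(1+x^2)^{-2\gamma}$ for some $\gamma>0$. For $N\geq N_1\geq2j$, it follows that
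\[
|f(t/\sqrt N)|^{N-j}\leq(1+t^2/N)^{-\gamma N}\leq(1+t^2/N_1)^{-\gamma N_1}.
\]
Taking $N_1$ large, dominated convergence gives $\phi^{(j)}\to\phi_\infty^{(j)}$ in $\mathcal{A}$, for every $j$.

Adding $\dot\phi=-k*\phi$ to its derivative, we get
\begin{equation}\label{kv}
k+(\phi+\dot\phi)*k=-(\dot\phi+\ddot\phi).
\end{equation}
The Laplace transform of $\mathbf 1+\phi_\infty+\dot\phi_\infty$ is $(1+s)\tilde\phi_\infty(s)$. It has no zero with $\re s\geq0$, because $\re\tilde\phi_\infty$ is the Poisson integral of a positive Gaussian. So this element is invertible. The invertible elements form an open set on which inversion is continuous, so $k$ is bounded in $\mathcal{A}$, uniformly for large $N$.

Differentiating (\ref{kv}) repeatedly gives the same bound for each derivative of $k$. Thus, for any fixed $j$ and $p$, $|k^{(j)}(t)|\lesssim(1+t)^{-p}$ uniformly for large $N$. Now integrate by parts $j+1$ times in
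\[
\partial_\beta^j\partial_t^lK_\beta(t)=\int_0^\infty(-\ii s)^jk^{(l)}(t+s)e^{-\ii\beta s}ds .
\]
The first $j$ boundary terms vanish, which gives the first estimate in (\ref{kern}). The second follows from three integrations by parts, with $k(0)=1$ and $\dot k(0)=0$.

\subsection{The Melnikov integral}\label{AppB}

We prove (\ref{mel}) by showing that $\re I$ and $\im I$ are both negative. Let
\[
E(n)=\frac{n}{1-e^{-n}}=1+\frac n2+\frac{n^2}{12}-\frac{n^4}{720}+\cdots,\qquad \ell(n)=\frac{2E(n)}{\kappa_*}.
\]
Along $\zeta_0$ we have $x=n/\ell$, and $\ell(n_*)=x_*$. For $\tau>0$, write $e^{\ii\theta_0}\zeta_0=\ii\sqrt n\,e^{\ii\varphi}$, with $\varphi(0+)=0$. Since $(e^{\ii\theta_0}\zeta_0)'=\ii e^{\ii\theta_0}$, we have $\varphi'=x/n=1/\ell$. In the variable $s=\sqrt{n/n_*}\in(0,1)$, (\ref{planar}) then gives
\[
\frac{d\varphi}{ds}=\frac{x_*}{\sqrt{\ell^2-n}} .
\]
By its definition,
\[
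I=\lim_{T\to\infty}\Big[\int_0^T\sqrt n\,\ell\,(e^{\ii\varphi})'d\tau+\ii n_*e^{\ii\theta_0(T)}\Big].
\]
We integrate by parts. The boundary term cancels the last term in the limit, since $\sqrt n\,\ell\to n_*$ and $e^{\ii\theta_0}-\ii e^{\ii\varphi}\to0$. With subscripts denoting $n$-derivatives, we obtain
\[
I=-\frac{2x_*}{\kappa_*}\int_0^1P\,e^{\ii\varphi}ds,\qquad P=E+2nE_n .
\]

On $[0,n_*]$, the Bernoulli series of $E-1-n/2$ alternates with decreasing terms. So do the series of its first three derivatives, and that of $P-1-3n/2$. Hence $1\leq E<2$, $E_n\geq1/2$, $E_{nn}\geq0.14$ and $E_{nnn}\geq-0.042$. It also follows that
\[
1\leq P\leq P_0:=1+\tfrac32n+\tfrac5{12}n^2<3.55,\qquad P_0-P\leq n^4/80 .
\]
In particular, $(E^2)_{nn}>0$ and $(E^2)_{nnn}=6E_nE_{nn}+2EE_{nnn}>0$. The function $\ell^2-n$ has a double zero at $n_*$. It is therefore decreasing on $[0,n_*]$, while $(\ell^2-n)/(n_*-n)^2$ is increasing there, by Taylor's formula. Comparing both functions with their values at $n=0$, we get
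\begin{equation}\label{phib}
\mu s\leq\varphi\leq\mu\operatorname{artanh}s,\qquad \mu=\frac{\kappa_*x_*}{2}=n_*+\frac12=1.75643\ldots
\end{equation}

\emph{Imaginary part.} By (\ref{phib}), $\pi/6\leq\varphi\leq5\pi/6$ for $0.3\leq s\leq0.9$, and $0\leq\varphi\leq\pi$ for $s\leq0.945$. So
\[
\int_0^1P\sin\varphi\,ds\geq0.3-3.55\times0.055>0 .
\]

\emph{Real part.} Put $s=\tanh u$. By (\ref{phib}), $\cos\varphi\geq\cos\min(\pi,\mu u)$. Using $ds\leq4e^{-2u}du$, we get
\begin{equation}\label{cosb}
\int_0^1P\cos\varphi\,ds\geq\int_0^1P_0\cos\mu u\,ds-14.2\int_{\pi/\mu}^\infty e^{-2u}(1+\cos\mu u)du-\frac{n_*^4}{720}.
\end{equation}
Let $T_j=\int_0^\infty\operatorname{sech}^ju\,\cos\mu u\,du$. Then $T_2=(\pi\mu/2)/\sinh(\pi\mu/2)$ \cite{GR}, and two integrations by parts give $j(j+1)T_{j+2}=(\mu^2+j^2)T_j$. The first term on the right of (\ref{cosb}) is therefore
\[
T_2\Big[1+\frac{n_*(2-\mu^2)}{4}+\frac{n_*^2(\mu^4-20\mu^2+24)}{288}\Big]>0.35\times0.50=0.175 .
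\]
The second is $7.1\,e^{-2\pi/\mu}\mu^2/(4+\mu^2)<0.09$, and the third is less than $0.004$. So the left side of (\ref{cosb}) exceeds $0.08$. This proves (\ref{mel}).

\end{document}
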